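# Exact bounds on the phase coherence of 3D Bose gases in elongated traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive from the many-body Hamiltonian an upper bound on the axial coherence of a trapped Bose gas, valid at any temperature and interaction strength. For a large 3D cloud in a harmonic trap, the bound is fixed by the pressure on the trap axis. In a cold dilute gas it coincides with the quasicondensate correlation function of Petrov, Shlyapnikov and Walraven, and it limits the condensate fraction to $15T_\phi/4T$. For a weakly interacting gas in a long periodic 3D box we also prove a lower bound. Condensation is then complete if and only if the box is short compared with the phase coherence length, and the two bounds agree to first order in the ratio of these lengths.

---

A Bose-condensed cloud need not be coherent along its whole length. Petrov, Shlyapnikov and Walraven (PSW) [1] predicted that in a long 3D Thomas-Fermi (TF) condensate the single-particle correlation function acquires the factor $\exp(-\langle\delta\hat\phi^2\rangle/2)$, with

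$$\langle[\delta\hat\phi(z,z')]^2\rangle=\delta_L^2\,f\Big(\frac zL,\frac{z'}L\Big),\qquad \delta_L^2=\frac T{T_\phi}=\frac{32\mu T}{15N_{\rm TF}(\hbar\omega_z)^2}.\tag{1}$$

Here $\mu$ is the chemical potential, $N_{\rm TF}$ the atom number, $\omega_z$ the axial frequency, $L$ the half-length of the cloud, and $f$ a sum over axial modes. Such quasicondensates have been observed by several methods [2]. The theory has since been extended to the momentum distribution [3], the 3D–1D crossover [4], and the effects of density fluctuations [5].

These treatments are approximate, as they expand in the fluctuations or replace the atoms by a classical field. Much less is known exactly. Fischer adapted Hohenberg's inequality [6] to traps [7]. His bound constrains the occupation of a given condensate wavefunction, but does not give the decay law. Exponential decay has been proved at negative chemical potential [8], that is, in the normal gas. Condensation has been proved on restricted length scales [9], and recently in the thermodynamic limit for dilute hard spheres in a cube [10]. To our knowledge, neither the decay with the exponent (1) nor the return to a true condensate at $T\ll T_\phi$ has been derived rigorously for an interacting 3D gas.

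In this Letter we prove that the PSW law is the cold, dilute limit of an exact upper bound on coherence. The bound assumes neither a condensate nor weak interactions, and it holds at any aspect ratio. We then prove a lower bound for a weakly interacting gas in a long 3D box. It establishes a true condensate up to the optimal length scale and shows that the coefficient in the upper bound cannot be improved. The upper bound also converts a measured interference contrast into a model-independent limit on the temperature.

We begin with a finite system in the canonical or grand canonical ensemble, with

$$H=\sum_i\Big[\frac{{\bf p}_i^2}{2m}+V({\bf r}_i)-\mu\Big]+W({\bf r}_1,{\bf r}_2,\dots).\tag{2}$$

The interaction $W$ is any real function of the positions that is bounded below at each particle number and gives a finite partition function. Hard cores are allowed. We put $\beta=1/T$, $H_U=H-\sum_iU({\bf r}_i)$, $Z[U]={\rm Tr}\,e^{-\beta H_U}$ and $Z=Z[0]$. The equilibrium density for $H_U$ is $n_U({\bf r})$.

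Let $A$ and $B$ be disjoint regions, with atom numbers $\hat N_A,\hat N_B$ of means $N_A,N_B$. We define their mutual coherence as

$$\Gamma=\sup_t\frac{|\langle O\rangle|}{\sqrt{N_AN_B}},\qquad O=\sum_it_i,\tag{3}$$

where $t$ is a single-particle operator of norm at most 1 that transfers an atom from $B$ to $A$. For a translation by $-{\bf d}$, $\langle O\rangle=\int_A\langle\hat\psi^\dagger({\bf r})\hat\psi({\bf r+d})\rangle d^3r$. A pure condensate has $\Gamma=1$. For narrow axial slabs, the PSW theory gives $\Gamma=\exp(-\langle\delta\hat\phi^2\rangle/2)$.

We use an imaginary gauge transformation, an idea introduced for lattice models by McBryan and Spencer and by Koma and Tasaki [11]. For bosons in the continuum its cost has no bound in terms of local coupling constants, so we express it through the exact free energy. Let $h({\bf r},\tau)$ be real, bounded and Lipschitz, and let $G_\tau=\exp\sum_ih({\bf r}_i,\tau)$. Then

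$${\rm Tr}\,\big|G_\beta e^{-\beta H}G_0^{-1}\big|\le Z[U]\quad\text{if}\quad U\ge\partial_\tau h+\frac{\hbar^2}{2m}|\nabla h|^2\ \text{ for }0\le\tau\le\beta.\tag{4}$$

To prove this, fix the particle number and put $\Psi_\tau=G_\tau e^{-\tau H}G_0^{-1}\Psi_0$. The operator $G_\tau$ commutes with $V$ and $W$, and

$${\rm Re}\,(\nabla\Psi+\Psi\nabla h)^*\cdot(\nabla\Psi-\Psi\nabla h)=|\nabla\Psi|^2-|\nabla h|^2|\Psi|^2 .$$

Hence $\partial_\tau\|\Psi_\tau\|^2\le-2\langle\Psi_\tau|H_U|\Psi_\tau\rangle$.

Now take $k$ independent solutions. The logarithmic derivative of their Gram determinant is the sum of $\partial_\tau\|\Psi_\tau\|^2$ over $k$ combinations that are orthonormal at time $\tau$. It is therefore at most $-2(E_1+\dots+E_k)$, where $E_j$ are the lowest eigenvalues of $H_U$. So, for every $k$, the product of the $k$ largest singular values of $G_\beta e^{-\beta H}G_0^{-1}$ is at most $\prod_{j\le k}e^{-\beta E_j}$. By Weyl's majorization lemma the sums obey the same inequality, which gives (4). The matrix version of this argument is standard [12], and related trace estimates are used in [10].

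The Schwarz inequality gives $|\langle\Psi'|O|\Psi\rangle|\le\|\hat N_A^{1/2}\Psi'\|\,\|\hat N_B^{1/2}\Psi\|$. Thus $O=\hat N_A^{1/2}E\hat N_B^{1/2}$ with $\|E\|\le1$. Replacing $\hat N_A$ and then $\hat N_B$ by their means changes $\langle O\rangle$ by at most $\sqrt{N_AN_B}\,(\epsilon_A+\epsilon_B)$, where

$$\epsilon_A^2=\big\langle\big[(\hat N_A/N_A)^{1/2}-1\big]^2\big\rangle\le\langle|\hat N_A/N_A-1|\rangle .$$

Choose $h$ independent of $\tau$, equal to 0 on $A$ and to $\Delta h$ on $B$. Then $GEG^{-1}=e^{-\Delta h}E$, so that ${\rm Tr}(Ee^{-\beta H})=e^{-\Delta h}\,{\rm Tr}(EGe^{-\beta H}G^{-1})$. With $U=\hbar^2|\nabla h|^2/2m$, Eq. (4) and the convexity of $\ln Z[U]$ yield

$$\Gamma\le e^{-\Delta h}\frac{Z[U]}Z+\epsilon_A+\epsilon_B,\qquad \ln\frac{Z[U]}Z\le\beta\int Un_U\,d^3r.\tag{5}$$

Let $A$ and $B$ lie on opposite sides of the axial interval $(z,z')$. On this interval take $dh/dz=mT/\hbar^2\bar n$, where $\bar n(z)$ is positive and continuous, so that $U=mT^2/2\hbar^2\bar n^2$. If the linear density in the potential $V-U$ does not exceed $\bar n$ there, we obtain

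$$\Gamma\le\exp\Big(-\frac{mT}{2\hbar^2}\int_z^{z'}\frac{dz''}{\bar n(z'')}\Big)+\epsilon_A+\epsilon_B.\tag{6}$$

No approximation or limit has been made so far.

We next evaluate the bound for a large 3D cloud in a harmonic trap. Let $W$ be a sum of radial pair potentials $w\ge0$ of finite range $r_0$, with $w$ bounded away from zero near the origin. Let $\Xi_\ell(\mu)$ be the grand partition function of a hard-wall cube of side $\ell$. The pressure ${\cal P}(\mu)=\lim_{\ell\to\infty} T\ell^{-3}\ln\Xi_\ell$ exists, and it is finite, convex and increasing [13]. For $\mu<0$ it is below the ideal-gas pressure. Packing cubes at distance $r_0$ from each other shows that $T\ln\Xi_\ell\le(\ell+r_0)^3{\cal P}$.

We fix $w$, $T$ and $\mu>0$, and write $V=\mu(\rho^2/R^2+z^2/L^2)$, with $R^2=2\mu/m\omega_\rho^2$ and $L^2=2\mu/m\omega_z^2$. We let $R,L\to\infty$ in any manner, keeping all slab boundaries fixed in units of $L$. For bounded, piecewise continuous $u$,

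$$\frac{T\ln Z[u(z/L)]}{R^2L}\to\Phi[u]=\frac\pi\mu\int dx\int_{-\infty}^{\mu(1-x^2)+u(x)}{\cal P}(\mu')\,d\mu'.\tag{7}$$

This is the familiar local density limit [14], and its proof is short. For a lower bound, confine the atoms to cubes of side $\ell$ separated by $r_0$, and replace $V-u$ by its maximum in each cube.

For an upper bound, take functions $\chi_j$ supported in cubes of side $\ell+d$, centered on a lattice of spacing $\ell\ge d$, with $\sum_j\chi_j^2=1$ and $\sum_j|\nabla\chi_j|^2\le{\rm const}/d^2$. Apply the isometry $\varphi\mapsto(\chi_j\varphi)_j$ to every atom, and let atoms interact only within the same cube. This adds $O(d^{-2})$ to the kinetic energy per atom and multiplies $w$ by $\sum_j\chi_j^2({\bf r})\chi_j^2({\bf r}')\le1$. By the min-max principle, $Z[u]\le\prod_j\Xi_{\ell+d}(\mu_j)$, where $\mu_j$ is the maximum of $\mu-V+u$ in cube $j$, plus $O(d^{-2})$. Each factor obeys $T\ln\Xi_{\ell+d}\le(\ell+d+r_0)^3{\cal P}$.

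Both bounds on $\ln Z[u]$ are Riemann sums. Letting $R,L\to\infty$, then $\ell\to\infty$, then $d\to\infty$, and integrating over $\rho$, we arrive at (7).

The derivative of $R^2L\,\Phi[\lambda u]$ at $\lambda=0$ is $\int n_1(z)u(z/L)\,dz$, where

$$n_1(z)=\frac{2\pi}{m\omega_\rho^2}\,{\cal P}\big(\mu-m\omega_z^2z^2/2\big)\tag{8}$$

is the Ho–Zhou expression for the linear density [15]. For Lipschitz $u$, Eq. (4) with $h=\lambda\tau u(z/L)$ gives

$$\big\langle e^{\lambda\beta\sum_iu(z_i/L)}\big\rangle\le Z[\lambda u+O(L^{-2})]/Z .$$

Using (7) with small $\lambda$ of both signs, we see that $\sum_iu(z_i/L)/R^2L$ concentrates, with exponential tails, at the value given by (8). The indicator of a slab can be squeezed between Lipschitz functions. Hence $\epsilon_A,\epsilon_B\to0$.

We now take $dh/dz=mT/\hbar^2n_1$ between the slabs and call the resulting increment $s=\Delta h$. Then $U=R^{-4}u(z/L)$ with a fixed function $u$. For $\lambda R^4\ge1$, convexity gives

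$$\ln(Z[U]/Z)\le(\lambda R^4)^{-1}\ln(Z[\lambda u]/Z).$$

The leading-order result (7) is thus enough to control a free energy shift of order $T$. Taking $R,L\to\infty$ and then $\lambda\to0$, we find that the ratio of the right-hand side to $\beta\int n_1U\,dz=s/2$ tends to 1. Equation (5) then gives our first main result:

$$\Gamma\le e^{-s/2}+o(1),\qquad s=\frac{m^2\omega_\rho^2T}{2\pi\hbar^2}\int_z^{z'}\frac{dz''}{{\cal P}(\mu-m\omega_z^2z''^2/2)}.\tag{9}$$

It holds at every temperature and gas parameter, uniformly in the aspect ratio.

To compare with Eq. (1), let ${\cal P}_0$ be the zero-temperature pressure and $K$ the kinetic energy. For $0<\eta<1$ we have $K+W\ge(1-\eta)(K+W)+\eta K$, and therefore

$${\cal P}_0(\mu)\le{\cal P}(\mu)\le(1-\eta){\cal P}_0\Big(\frac\mu{1-\eta}\Big)+\eta^{-3/2}\zeta(5/2)\frac T{\Lambda_T^3},$$

where $\Lambda_T=(2\pi\hbar^2/mT)^{1/2}$. At low density $n_0$ the ground-state energy density is $gn_0^2[1+o(1)]/2$, with $g=4\pi\hbar^2a/m$ and $a$ the scattering length [16]. Hence ${\cal P}\simeq\mu^2/2g$ when $n_0a^3\to0$ and $T/\Lambda_T^3\ll\mu^2/g$. The latter condition allows $T\gg\mu$. In this limit, taken after the large-cloud limit, $n_1(z)=n_1(0)(1-z^2/L^2)^2$ and $N_{\rm TF}=16n_1(0)L/15$. With $x=z/L$ and $x'=z'/L$,

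$$\frac s{\delta_L^2}=\int_x^{x'}\frac{dy}{(1-y^2)^2}=\frac12\Big[\frac y{1-y^2}+{\rm artanh}\,y\Big]_x^{x'}.\tag{10}$$

This equals the mode sum of Refs. [1,3],

$$f(x,x')=\sum_{j\ge1}\frac{(j+2)(2j+3)}{8j(j+1)(j+3)}\big[P_j^{(1,1)}(x)-P_j^{(1,1)}(x')\big]^2 .$$

Indeed, the derivatives of the Jacobi polynomials $P_j^{(1,1)}$ are complete and orthogonal with the weight $(1-y^2)^2$, and the coefficients above are their inverse squared norms. The equality is Parseval's identity for the function $(1-y^2)^{-2}$ restricted to $(x,x')$. Thus the PSW result is the largest coherence that such a cloud can have, both at its center and away from it.

Equation (9) also limits the largest eigenvalue $N_{\max}$ of the single-particle density matrix. Cut the cloud into slabs with mean numbers $N_i$ and mutual coherences $\Gamma_{ij}$, and put $\Gamma_{ii}=1$. Taking $t$ of rank one in (3) shows that $N_{\max}$ is at most the norm of the matrix $\sqrt{N_iN_j}\,\Gamma_{ij}$. This norm is at most $\max_i\sum_j\Gamma_{ij}N_j$.

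Divide the region $|z|<cL$ into $M$ slabs with equal increments $\Delta s$. Each holds at most $\hbar^2n_1(0)^2\Delta s/mT+o(N)$ atoms, and the factors $e^{-s/2}$ in one row sum to at most $3+4/\Delta s$. Letting $M\to\infty$ and then $c\to\infty$ removes the term 3 and the two outer regions. We obtain

$$N_{\max}\le\frac{4\hbar^2n_1(0)^2}{mT}+o(N).\tag{11}$$

No orbital is macroscopically occupied if $L/R^2\to\infty$, however small the fixed temperature. In the cold dilute limit, Eq. (11) gives $N_{\max}/N\le15T_\phi/4T$.

Let us now turn to the lower bound. Take $N$ atoms in a periodic box of length $L$ and cross section $S$, with linear density $n=N/L\ge1$ and pair potential $w({\bf r})/n$. Here $w$ is smooth and of finite range, and its Fourier transform obeys $\tilde w\ge0$ and $\tilde w(0)>0$. We keep $w$, $T$ and the transverse sides fixed, so that $n\to\infty$ is the weak-coupling limit at the mean-field energy $\tilde w(0)/S$. Both this energy and $T$ may greatly exceed the transverse level spacing.

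We set $\hbar=m=1$, take $L$ integer, and write $C$ for constants that depend only on the fixed data. The phase coherence length is $l_\phi=n/T$, and $\delta^2=L/l_\phi$ plays the role of $T/T_\phi$. The normalized correlation function is $g_1(z)=N^{-1}\sum_{\bf q}\langle\hat N_{\bf q}\rangle e^{iq_zz}$, where $\hat N_{\bf q}$ are the momentum occupations. We will prove that, for $0\le x\le1$ and integer $xL$,

$$\sqrt{2[1-g_1(xL)]}\le\delta\sqrt{x(1-x)}+C\delta^2+Cn^{-1/2}.\tag{12}$$

The idea is that the phase difference equals the integrated current up to an error bounded by the energy, while a sum rule bounds the current. We write $\|X\|_2=\langle X^\dagger X\rangle^{1/2}$, both for operators and for random variables.

We start with the energy. Up to a constant, $H=K+D$, where

$$D=\frac1{2NS}\sum_{{\bf q}\ne0}\tilde w({\bf q})|\rho_{\bf q}|^2\ge0,\qquad\rho_{\bf q}=\sum_ie^{i{\bf q}\cdot{\bf r}_i}.$$

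The constant trial function gives ${\rm Tr}\,e^{-\beta H}\ge e^{-CL}$. Dropping $D$ gives ${\rm Tr}\,e^{-\beta H/2}\le\prod_{{\bf q}\ne0}(1-e^{-\beta q^2/4})^{-1}\le e^{CL}$. Hence $\langle e^{\beta H/2}\rangle\le e^{CL}$ and $\|H\|_2\le CL$. Moreover,

$$KD+DK=\sum_i{\bf p}_iD{\bf p}_i+\frac1{2NS}\sum_{\bf q}q^2\tilde w({\bf q})(|\rho_{\bf q}|^2-N)\ge-CL ,$$

so that $K^2+D^2\le H^2+CL$ and

$$\|K\|_2+\|D\|_2\le CL.\tag{13}$$

Next we define a local phase. Choose an even, strictly positive Schwartz function $v(z)$ with unit integral. Let its transform $\tilde v$ be supported in a subinterval of $(-\pi,\pi)$ on which $\tilde w(q\hat{\bf z})\ge\tilde w(0)/2$. The periodized translates $v_k(z)=v(z-k)$, $k=0,\dots,L-1$, sum to 1.

Imagine a beam splitter that sends an atom at $z$ into port $k$ with amplitude $\sqrt{v_k(z)}$. In each port, measure the mode $\sqrt{v_k/S}$ in the coherent-state basis, with outcome $\alpha_k$. The moments of the $\alpha_k$ are the normally ordered moments of $a_k+\xi_k$. Here $a_k=S^{-1/2}\int v_k\hat\psi\,d^3r$, and the $\xi_k$ are independent complex Gaussians of unit variance. For a Hermitian matrix $\mathsf M$ this gives

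$$\|\alpha^\dagger\mathsf M\alpha-{\rm tr}\,\mathsf M\|_2^2\le\|a^\dagger\mathsf Ma\|_2^2+2\langle a^\dagger\mathsf M^2a\rangle+{\rm tr}\,\mathsf M^2.\tag{14}$$

We claim that

$${\cal E}=\sum_k\big[|\alpha_{k+1}-\alpha_k|^2+(|\alpha_k|-\sqrt n)^2\big]\quad\text{obeys}\quad\|{\cal E}\|_2\le CL.\tag{15}$$

For the first term, use (13) and (14) with $\mathsf M$ the lattice Laplacian. In this case $a^\dagger\mathsf Ma$ commutes with $K$ and lies between 0 and $2K$.

For the second term, let $J_k$ be the occupation of the measured mode, $I_k$ the atom number in port $k$, and $\lambda_k=\sum_iv_k(z_i)$. We pass from $|\alpha_k|$ through $\sqrt{J_k}$, $\sqrt{I_k}$ and $\sqrt{\lambda_k}$ to $\sqrt n$. Consecutive families have a joint distribution, so the triangle inequality for the norm $\|\sum_k(\cdot)^2\|_2^{1/2}$ applies at each of the four steps:

(i) Given $J_k$, the variable $|\alpha_k|^2$ has a gamma distribution with mean and variance $J_k+1$. Hence $|\alpha_k|-\sqrt{J_k}$ has a bounded fourth moment.

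(ii) We have $\sum_k(\sqrt{I_k}-\sqrt{J_k})^2\le\sum_k(I_k-J_k)$. An atom of momentum $\bf q$ misses the measured modes with probability $1-\tilde v(q_z)^2\delta_{{\bf q}_\perp,0}\le Cq^2$. The second moment of the sum is therefore at most $C\langle K+K^2\rangle$.

(iii) Given the positions, $I_k$ is a sum of independent Bernoulli variables and has mean $\lambda_k$. Hence $\sqrt{I_k}-\sqrt{\lambda_k}$ has a bounded fourth moment.

(iv) Finally, $\sum_k(\sqrt{\lambda_k}-\sqrt n)^2\le\sum_k(\lambda_k-n)^2/n=N^{-1}\sum_{q\ne0}\tilde v(q)^2|\rho_{q\hat{\bf z}}|^2\le CD$.

Together with (13), these steps prove (15).

We can now relate the phase to the current. Let $\Delta_k\in(-\pi,\pi]$ be the argument of $\alpha_k^*\alpha_{k+1}$. For real weights $|c_k|\le1$,

$$\Big|n\sum_kc_k\Delta_k-X_c\Big|\le C{\cal E},\qquad X_c=\sum_kc_k\,{\rm Im}\,\alpha_k^*\alpha_{k+1}.\tag{16}$$

To check this term by term, put $r=|\alpha_k|/\sqrt n$ and $r'=|\alpha_{k+1}|/\sqrt n$. If both lie in $[1/2,2]$, then $n\Delta_k^2\le C|\alpha_{k+1}-\alpha_k|^2$ and $|\Delta_k-rr'\sin\Delta_k|\le C\Delta_k^2+|1-rr'||\Delta_k|$. Otherwise the last left-hand side is at most $\pi+rr'\le C[(r-1)^2+(r'-1)^2]$.

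We choose $c_k=1-x$ for $0\le k<xL$ and $c_k=-x$ for the remaining $k$. Define

$$y_k(z)=\int_k^{k+1}v(z-z')\,dz',\qquad b=\sum_kc_ky_k,\qquad P_b=\tfrac12\sum_i\{b(z_i),p_{z,i}\}.$$

The periodized functions $y_k$ are positive, have unit integrals and sum to 1. Therefore $\int b^2dz\le\sum_kc_k^2=Lx(1-x)$. The derivative $b'=\sum_k(c_k-c_{k-1})v_k$ is concentrated near two points.

Write $X_c=\alpha^\dagger\mathsf M\alpha$, where $\mathsf M$ is traceless. Since $y_k'=v_k-v_{k+1}$, we have $a^\dagger\mathsf Ma=P_b+\sum_i\sigma_i$, with

$$\langle\varphi|\sigma|\varphi\rangle=-\sum_kc_k\,{\rm Im}\int y_k(\varphi-\varphi_k)^*\partial_z\varphi\,d^3r,\qquad\varphi_k=\frac1S\int v_k\varphi\,d^3r .$$

The Poincaré inequality on the fixed unit scale gives

$$\sum_k\int(y_k+|y_k'|)\,|\varphi-\varphi_k|^2d^3r\le C\int|\nabla\varphi|^2d^3r ,$$

and the left-hand side is also at most $C\|\varphi\|^2$. The Schwarz inequality then gives $\pm\sigma\le C{\bf p}^2$. After one integration by parts it also gives $\|\sigma\varphi\|\le C\|\nabla\varphi\|$. The first bound implies $\sigma_i\sigma_j\le C{\bf p}_i^2{\bf p}_j^2$ for $i\ne j$, so $(\sum_i\sigma_i)^2\le C(K+K^2)$.

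As $c_k$ has only two jumps, $\langle a^\dagger\mathsf M^2a\rangle\le C(\langle K\rangle+n)$, and ${\rm tr}\,\mathsf M^2\le L$. Equations (13)–(16) now yield

$$n\Big\|\sum_kc_k\Delta_k\Big\|_2\le\|P_b\|_2+C(L+\sqrt n).\tag{17}$$

To bound $P_b$ we use two known inequalities. First, a vector potential cannot increase the partition function of spinless bosons [17]:

$${\rm Tr}\exp\Big[-\beta\Big(H-\lambda P_b+\frac{\lambda^2}2\sum_ib(z_i)^2\Big)\Big]\le Z.\tag{18}$$

At order $\lambda^2$, this bounds the Duhamel correlator $(P_b,P_b)=\int_0^1d\tau\,\langle e^{\tau\beta H}P_be^{-\tau\beta H}P_b\rangle$ by $Tn\int b^2dz$. Second [18],

$$\langle P_b^2\rangle\le(P_b,P_b)+\frac\beta{12}\langle[P_b,[H,P_b]]\rangle .$$

The kinetic part of the double commutator is a sum of terms $p_zf_1(z)p_z+f_2(z)$. Every term of $f_1$ and $f_2$ contains a derivative of $b$, so $|f_1|\le C$ and $\int|f_2|dz\le C$. This part contributes at most $C(L+n)$.

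The interaction part is a sum over pairs of

$$n^{-1}\big[(b_i-b_j)^2\partial_z^2w+(b_ib_i'-b_jb_j')\,\partial_zw\big],\qquad b_i=b(z_i).$$

It decays rapidly away from the two jumps. The total number of pairs within range is at most $C\sum_k\lambda_k^2\le C(n^2L+nD)$, because $v>0$. By translation invariance, this part contributes at most $Cn$. Hence

$$\|P_b\|_2^2\le TnL\,x(1-x)+C(L+n).\tag{19}$$

It remains to control the winding number $\nu=\sum_k\Delta_k/2\pi$. Put $b=1$ in (18). The total axial momentum $P$ commutes with $H$, so $\langle e^{\beta\lambda P}\rangle\le e^{\beta\lambda^2N/2}$ and ${\rm Prob}(|P|\ge n)\le2e^{-1/(2\delta^2)}$.

For $c_k=1$ we have $X_1=\sum_q|\alpha_q|^2\sin q$, where $\alpha_q$ is the unitary Fourier transform of $\alpha_k$. Given the momentum occupations, the variables $|\alpha_q|^2$ are independent, with means $\tilde v(q)^2N_{q\hat{\bf z}}+1$ and variances at most $2N_{q\hat{\bf z}}+1$. Since $|\tilde v(q_z)^2\delta_{{\bf q}_\perp,0}\sin q_z-q_z|\le Cq^2$, Eq. (13) gives $\|X_1-P\|_2\le CL$. By (16), $\nu\ne0$ requires $|X_1|\ge\pi n$ or $C{\cal E}\ge\pi n$. The Chebyshev inequality then gives

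$${\rm Prob}(\nu\ne0)\le2e^{-1/(2\delta^2)}+CL^2/n^2\le C\delta^4.\tag{20}$$

When $\nu=0$, the phase difference between $\alpha_{xL}$ and $\alpha_0$ is $\sum_kc_k\Delta_k$, with the weights used in (17). Equation (15) and translation invariance give $\||\alpha_k|-\sqrt n\|_2\le C$. Therefore

$$\|\alpha_{xL}-\alpha_0\|_2\le C+\sqrt n\,\Big[\Big\|\sum_kc_k\Delta_k\Big\|_2+2\,{\rm Prob}(\nu\ne0)^{1/2}\Big].$$

By the estimate in step (ii), the square of the left-hand side is at least $2n[1-g_1(xL)]-C$. Inserting (17), (19) and (20) proves (12).

The matching upper bound follows from (5). Let $n,L\to\infty$ at fixed $\delta$. Take slabs of width $\varepsilon L$ displaced by $xL$, and let $h$ be linear on both arcs between them. Then $\sum_iU({\bf r}_i)$ stays bounded, so $\langle D\rangle=O(L)$ for $H_U$ as well as for $H$. Consequently $\langle|\rho_{q\hat{\bf z}}|^2\rangle/N^2=O(1/n)$ for $q=2\pi j/L$ with any fixed $j\ne0$. The density is thus uniform on the scale $L$, and $\epsilon_A,\epsilon_B\to0$.

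For $\varepsilon\to0$, the exponent in (5) becomes $-\Delta h+(\Delta h)^2/[2\delta^2x(1-x)]$. Optimizing $\Delta h$ and combining with (12), we obtain our second main result. Every limit point of $g_1$ satisfies

$$1-\tfrac12\big[\delta\sqrt{x(1-x)}+C\delta^2\big]^2\le g_1(xL)\le e^{-\delta^2x(1-x)/2}.\tag{21}$$

The average of $g_1$ over integer distances differs from the condensate fraction $N_0/N$ by at most $C\langle K\rangle/N\to0$. For small $\delta$ this gives

$$1-g_1(xL)=\tfrac12\delta^2x(1-x)+O(\delta^3),\qquad 1-\frac{N_0}N=\frac{\delta^2}{12}+O(\delta^3).\tag{22}$$

Thus an interacting 3D gas saturates the bound (5) to first order in $\delta^2$. By (12), $N_0/N\to1$ whenever $n\to\infty$ and $L/l_\phi\to0$. By (21), this fails at any nonzero limit of $L/l_\phi$. For $L/l_\phi\to\infty$, the same argument with a large fixed $\Delta h$ gives $N_0/N\to0$. For comparison, the usual proof of condensation through the kinetic energy gap [9] gives $N-N_0\le CL^2\langle K\rangle$. In this model it reaches only $L\ll\sqrt n$, whereas (12) reaches the optimal scale $L\ll n$.

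The ideal gas offers a further comparison. It also loses its single-mode condensate when the length greatly exceeds a scale proportional to the cross section [19], and Eq. (11) shows that repulsion cannot prevent this. In the periodic box, however, the ideal gas has the leading depletion $N^{-1}\sum_{q\ne0}2T/q^2=\delta^2/6$. Equation (22) proves that interactions halve this value, as Bogolyubov theory predicts.

PSW proposed to use phase fluctuations as a thermometer, calibrated by Eq. (1). Equation (6) supplies a limit that needs no such calibration. If the measured contrast $\Gamma$ of a gas in equilibrium exceeds $\epsilon_A+\epsilon_B$, then

$$T\le\frac{2\hbar^2}{m\int_z^{z'}dz''/\bar n}\,\ln\frac1{\Gamma-\epsilon_A-\epsilon_B}.\tag{23}$$

Only densities and number fluctuations enter, so the limit applies equally to strongly interacting and dipolar gases. A technical loss of contrast weakens the limit but does not invalidate it. As an example, take $^{87}$Rb with 500 atoms per μm at 100 nK. Then $l_\phi\approx28$ μm and $U=\hbar^2/2ml_\phi^2\approx4$ pK, so in practice $\bar n$ is the measured density. For slabs 5 μm wide with Poissonian number fluctuations, $\epsilon_{A,B}\approx0.01$.

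Two questions remain open. We have proved the lower bound only for a weakly coupled gas in a periodic box, and it is sharp only for $L\ll l_\phi$. Equality in (9) for a dilute gas in a harmonic trap is not proved. Also, Eq. (9) contains the total density. Close to the transition one expects the faster decay set by the superfluid density, and it would be interesting to find an exact bound of that form.

---

[1] D. S. Petrov, G. V. Shlyapnikov, and J. T. M. Walraven, Phys. Rev. Lett. **87**, 050404 (2001).

[2] S. Dettmer *et al.*, Phys. Rev. Lett. **87**, 160406 (2001); S. Richard *et al.*, *ibid.* **91**, 010405 (2003); D. Hellweg *et al.*, *ibid.* **91**, 010406 (2003).

[3] F. Gerbier *et al.*, Phys. Rev. A **67**, 051602 (2003).

[4] F. Gerbier, Europhys. Lett. **66**, 771 (2004).

[5] C. Mora and Y. Castin, Phys. Rev. A **67**, 053615 (2003); D. Gallucci, S. P. Cockburn, and N. P. Proukakis, arXiv:1205.6075.

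[6] P. C. Hohenberg, Phys. Rev. **158**, 383 (1967).

[7] U. R. Fischer, Phys. Rev. Lett. **89**, 280402 (2002); arXiv:cond-mat/0409201.

[8] R. Seiringer and D. Ueltschi, Phys. Rev. B **80**, 014502 (2009).

[9] E. H. Lieb and R. Seiringer, Phys. Rev. Lett. **88**, 170409 (2002); S. Fournais, arXiv:2011.00309; L. Junge, arXiv:2603.20776.

[10] OpenAI, *Bose–Einstein condensation at positive temperature in the dilute hard-sphere gas*, preprint, github.com/openai/math (October 2026).

[11] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977); T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).

[12] R. Bhatia, *Matrix Analysis* (Springer, 1997), Chaps. II and IX.

[13] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969), Chap. 3.

[14] C. Marchioro and E. Presutti, Commun. Math. Phys. **29**, 265 (1973).

[15] T.-L. Ho and Q. Zhou, Nature Phys. **6**, 131 (2010).

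[16] F. J. Dyson, Phys. Rev. **106**, 20 (1957); E. H. Lieb and J. Yngvason, Phys. Rev. Lett. **80**, 2504 (1998); E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, *The Mathematics of the Bose Gas and its Condensation* (Birkhäuser, 2005), Chap. 2.

[17] B. Simon, Phys. Rev. Lett. **36**, 1083 (1976).

[18] A. B. Harris, J. Math. Phys. **8**, 1044 (1967); F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. **18**, 335 (1978). The form used here follows from $y\coth y\le1+y^2/3$.

[19] M. van den Berg and J. T. Lewis, Physica A **110**, 550 (1982); W. J. Mullin and A. R. Sakhel, arXiv:1012.2850.
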